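\documentclass[pre]{revtex4}
\usepackage{amsmath}
\begin{document}

\title{Variational principle for the minimal speed of monotonic fronts of
the extended Fisher-Kolmogorov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove an exact integral variational principle for the minimal speed of
monotonic fronts of $u_t=u_{xx}-\gamma u_{xxxx}+f(u)$. It holds for every
Lipschitz $f$ which is positive between its zeros $0$ and $1$, provided
$\gamma\,{\rm Lip}(f)\le 1/100$. In this range it settles, in corrected form,
a conjecture of Benguria and Depassier, and it gives a necessary and
sufficient condition for linear marginal stability. Some restriction on
$\gamma$ is unavoidable: if $\gamma\,{\rm Lip}(f)$ may exceed
$(2\sqrt3-3)/12$, the minimal speed is no longer monotone in $f$.
\end{abstract}

\keywords{traveling waves, extended Fisher-Kolmogorov equation, variational
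principles}

\maketitle

\section{Introduction}

Adding a fourth derivative to the reaction diffusion equation gives the
extended Fisher-Kolmogorov (EFK) equation,
\begin{equation}
u_t=u_{xx}-\gamma u_{xxxx}+f(u),\qquad \gamma>0 .
\end{equation}
It models bistable pattern forming systems \cite{CER,DvS} and the onset of
degenerate instabilities \cite{RD}, and its steady states are the subject of
\cite{PT}. Since it has no comparison principle, it is a standard test of
ideas on front propagation \cite{vS03}.

Let $f(0)=f(1)=0$ and $f>0$ in $(0,1)$, and let $c^*$ be the minimal speed of
a monotonic front joining $u=1$ to $u=0$. Linear marginal stability predicts
$c^*=c_L(f'(0))$, where
\begin{equation}
c_L(a)=\min_{0<\mu\le 1/\sqrt{6\gamma}}
\Big(\mu-\gamma\mu^3+\frac a\mu\Big),\qquad 0<\gamma a\le\frac1{12}.
\label{cL}
\end{equation}
The minimum is attained at $6\gamma\mu^2=1-\sqrt{1-12\gamma a}$. For some $f$
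the prediction fails and the front is pushed \cite{vS89}.

For $\gamma=0$ the minimal speed $c_0$ is characterized by the minimax
principle of Hadeler and Rothe \cite{HR}, and by two integral principles of
Benguria and Depassier \cite{BDa,BDb},
\begin{equation}
c_0=\sup_g\frac{2\int\sqrt{fgh}}{\int g},\qquad
c_0^2=\sup_g\frac{2\int fg}{\int g^2/h}.
\label{BD}
\end{equation}
Here $g$ is positive and decreasing, $h=-g'$, and integrals without limits are
over $(0,1)$. Recent developments for second order equations and systems can
be found in \cite{BG,CFB}.

Less is known for $\gamma>0$. Fronts, not necessarily monotonic, were
constructed in \cite{BHV}. For sufficiently small $\gamma$ there is a critical
speed for monotonic fronts \cite{RW}, and for Fisher type $f$ the critical
front is stable and is selected by an open class of steep data \cite{AG,AS}. A
sufficient condition for pulled propagation is given in \cite{ESS}, and the
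transition to pushed fronts has been located numerically \cite{AHS}. The
closest work to ours is \cite{BD05}, where Benguria and Depassier derived
\begin{equation}
c\ge\frac{4\sqrt2}{3}\,\frac{\int\sqrt{fgh}}{\int g}
\label{old}
\end{equation}
by minimizing an auxiliary functional, for $g'''>0$. They noted that this bound
is not sharp, and conjectured that $c^*$ follows exactly from a variational
principle.

In this work we prove such a principle, Eqs.~(\ref{main}) and (\ref{test})
below. Our only further assumption is that $f$ has a Lipschitz constant $L$
with
\begin{equation}
\gamma L\le 1/100 .
\label{hyp}
\end{equation}
The principle covers pulled and pushed fronts, as well as the case $f'(0)=0$.
It extends the second formula in (\ref{BD}). We also show that the functional
proposed in \cite{BD05}, which extends the first, does not give the exact
speed, and that the constant in (\ref{hyp}) cannot be increased by a factor of
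four.

\section{Monotonic fronts}

A monotonic front $u=q(z)$, $z=x-ct$, is a solution of
\begin{equation}
\gamma q_{zzzz}-q_{zz}-cq_z=f(q)
\label{ode}
\end{equation}
with $q(-\infty)=1$, $q(\infty)=0$ and $p=-q_z>0$. We extend $f$ by zero
outside $[0,1]$ and write $F(q)=\int_0^qf$ and $D=d/dz$. By interpolation, a
solution which is bounded on a half line has four bounded derivatives there.
If it has a finite limit, its first three derivatives tend to zero and the
limit is a zero of $f$.

We regard $p$ and $w=p^2/2$ as functions of $q$ and denote derivatives in $q$
by primes, so that $w'=-p_z$ and $w''=p_{zz}/p$. Multiplying (\ref{ode}) by $p$
and integrating from $z$ to $\infty$ gives
\begin{equation}
F(q)=c\int_0^qp-w+\gamma\Big(2ww''-\frac12w'^2\Big).
\label{energy}
\end{equation}
Letting $q\to1$ shows that $c>0$.

We use two classes of trial functions, both independent of $f$. The class
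${\cal G}$ consists of the functions $g(q)=\int_q^1h$ with $h\in C^2(0,1)$,
$h>0$ and $\int q^2h<\infty$. The class ${\cal P}$ consists of the functions
$p>0$ on $(0,1)$ for which $w=p^2/2$ is $C^2$, $w$ and $w'$ tend to zero at
both ends, and
\begin{equation}
-\frac1{45}\le\gamma w''\le\frac1{16}.
\label{class}
\end{equation}
For $g\in{\cal G}$ and $p\in{\cal P}$ define
\begin{align}
\Phi_c(g,p)&=\int\Big[cgp-hw+\gamma h\Big(2ww''-\frac12w'^2\Big)\Big]dq,\\
R(g,p)&=\frac{\int fg+\int h\,(w-2\gamma ww''+\gamma w'^2/2)}{\int gp}.
\label{R}
\end{align}
These are related by
\begin{equation}
(R-c)\int gp=\int fg-\Phi_c .
\label{rel}
\end{equation}
Multiplying (\ref{energy}) by $h$ and integrating, we see that $R(g,p)=c$ for
all $g\in{\cal G}$ whenever $p\in{\cal P}$ is a front of speed $c$.

Rescaling $z$ replaces $\gamma,f,c,p,R$ by
$1,\gamma f,\sqrt\gamma c,\sqrt\gamma p,\sqrt\gamma R$. In the proofs of this
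section and the next we therefore take $\gamma=1$ and $L\le1/100$. With
$d=\min(q,1-q)$, every $p\in{\cal P}$ then satisfies
\begin{equation}
p\le d/4,\qquad |w'|\le d/16,\qquad \int gp\le\frac18\int q^2h .
\label{size}
\end{equation}
In particular all the integrals above converge.

Next we show that fronts with $0<c\le1/5$ belong to ${\cal P}$. The argument
factors the differential operator, as is customary for the steady equation
\cite{PT}. The cubic $X^3-X-c$ changes sign between $-1.05c$ and $-c$, so its
roots are $-\nu_2<-\nu<0<\lambda$, with
$$
c\le\nu\le1.05\,c .
$$
The quartic $\Pi(X)=X^4-X^2-cX+L$ is positive at $0$ and for $X\ge\lambda$, and
negative at $-0.26$ and $0.101$. Its roots therefore satisfy
$$
-b_2<-0.26<-b_1<0<\lambda_1<0.101<\lambda_2<\lambda ,
$$
and $\Pi(\lambda_1)=0$ gives $c\lambda_1\le L$. Put $m=b_1-\lambda_1$,
$n=b_1\lambda_1$ and $\bar n=b_2\lambda_2$. Then
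$\Pi=(X^2+mX-n)(X^2-mX-\bar n)$, so
$$
n+\bar n+m^2=1,\qquad m(\bar n-n)=c,\qquad n\bar n=L .
$$
From $|m|<0.26$ and $n<0.027$ we get $\bar n>0.9$, hence $n<0.012$ and
$0<m<0.23$. It follows that $\bar n>0.935$, and therefore
\begin{equation}
n\le1.07L,\qquad c\le m\le1.09\,c .
\label{mn}
\end{equation}

Let $q$ be any bounded, nonincreasing, nonconstant solution of (\ref{ode}). In
this paragraph $f$ may be any nonnegative function with Lipschitz constant at
most $L$. Since $|Df(q)|\le Lp$, we have almost everywhere
\begin{equation}
(\lambda-D)(D+\nu_2)(D+\nu)p=f(q)\ge0,\qquad \Pi(D)p=Lp-Df(q)\ge0 .
\label{factor}
\end{equation}
A bounded Lipschitz function $y$ with $(k\pm D)y\ge0$, $k>0$, is nonnegative.
We may thus remove factors from (\ref{factor}) one at a time, and find that
$(D+\nu)p$, $(\lambda_1-D)p$ and $(\lambda_1-D)(D+b_1)p$ are nonnegative. Hence
$p>0$, and the ratios $s=p_z/p$ and $\kappa=p_{zz}/p$ obey
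\begin{equation}
-\nu\le s\le\lambda_1,\qquad
\kappa\le n-ms\le1.15\,c^2+1.07L<\frac1{16}.
\label{cone}
\end{equation}
Moreover $(1-D^2)p_{zz}=-cp_z+Df(q)\ge-2Lp$, so that
$$
(1-D)(1+D)\Big(p_{zz}+\frac p{45}\Big)\ge\Big(\frac1{48}-2L\Big)p\ge0 .
$$
Therefore $\kappa\ge-1/45$. Since $\kappa=w''$, every front with $c\le1/5$
belongs to ${\cal P}$, and its speed satisfies
\begin{equation}
c\ge J:=\sup_{g\in{\cal G}}\ \inf_{p\in{\cal P}}R(g,p).
\label{lower}
\end{equation}
Note that $J>0$, by (\ref{size}) and because the second term in the numerator
of (\ref{R}) is nonnegative.

\section{The variational principle}

The functional $\Phi_c$ need not be concave in $p$. We first show that it can
nevertheless be bounded on all of ${\cal P}$ by its value at a single trial
profile, plus a term quadratic in the residual. For $g\in{\cal G}$,
$p_0\in{\cal P}$ and $w_0=p_0^2/2$, let
\begin{equation}
\beta=\frac{\gamma}{h}\big[2h''w_0+5(hw_0')'\big],\qquad
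E=cg-(1-\beta)hp_0 .
\label{beta}
\end{equation}
Thus $E$ is the variational derivative of $\Phi_c$ at $p_0$. We call the pair
$(g,p_0)$ \emph{admissible} if $-1\le\beta\le1/8$ and $h'p_0/h$ is bounded. We
claim that for an admissible pair
\begin{equation}
\Phi_c(g,p)\le\Phi_c(g,p_0)+5\int\frac{E^2}{h}\,dq
\qquad\mbox{for all }p\in{\cal P}.
\label{key}
\end{equation}

The starting point is an identity of Picone type, valid for any $C^2$ function
$y(q)$ and verified by differentiation:
\begin{gather}
h\Big(2yy''-\frac12y'^2\Big)=\frac{\beta hy^2}{2w_0}
-\frac52hw_0^2\Big[\Big(\frac y{w_0}\Big)'\Big]^2+B[y]',\label{picone}\\
B[y]=h\,(y^2)'-\Big(h'+\frac{5hw_0'}{2w_0}\Big)y^2 .\nonumber
\end{gather}
Let $v=\max(w-2w_0,0)$. Write (\ref{picone}) for $y=w$ and, on the set $v>0$,
subtract the same identity for $y=v$. On that set the squared derivatives on
the right cancel, and (\ref{class}) gives
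$$
2vv''-\frac12v'^2\le2v\Big(\frac1{16}+\frac2{45}\Big)\le0.22\,v .
$$
The function $B[v]$ is locally Lipschitz and vanishes where $v=0$. Hence,
almost everywhere in $(0,1)$,
\begin{equation}
h\Big(2ww''-\frac12w'^2\Big)\le\frac{\beta h(w^2-v^2)}{2w_0}+0.22\,hv
+\big(B[w]-B[v]\big)' .
\label{trunc}
\end{equation}
For $w=w_0$ this is an equality. Since $0\le w^2-v^2\le4w_0w$, admissibility
and (\ref{size}) give $|B[w]-B[v]|\le Chd^3$. As $\int hd^2<\infty$, this tends
to zero along a sequence at each end of the interval. The remaining terms are
$O(hd^2)$, so (\ref{trunc}) can be integrated with no surface contribution.

Put $r=p/p_0$ and $\phi=\max(r^2-2,0)$, and substitute $cg=E+(1-\beta)hp_0$.
We obtain
\begin{gather*}
\Phi_c(g,p)-\Phi_c(g,p_0)\le\int\big[E(p-p_0)+hp_0^2\,\Gamma\big]dq,\\
\Gamma=-\frac{1-\beta}2(r-1)^2+\frac\beta4\big[(r^2-1)^2-\phi^2\big]+0.11\,\phi .
\end{gather*}
As $\Gamma$ is nondecreasing in $\beta$, it is enough to estimate it at
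$\beta=1/8$. For $r^2\le2$ we have
$\Gamma=(r-1)^2[(r+1)^2-14]/32\le-(r-1)^2/4$. For $r^2>2$,
$$
-\Gamma-\frac{(r-1)^2}{20}=0.215\,r^2-0.775\,r+0.70125>0,
$$
because the discriminant is $0.600625-0.603075<0$. In both cases the integrand
is at most $E(p-p_0)-h(p-p_0)^2/20\le5E^2/h$. This proves (\ref{key}).

To show that (\ref{lower}) is sharp we need suitable trial pairs. They come
from the following fact: \emph{for each $0<c\le1/5$, Eq.~(\ref{ode}) has a
decreasing solution with $q(-\infty)=1$ and $q(\infty)=-\theta$, for some
finite $\theta\ge0$.}

We prove it by shooting. For $0<\delta<1/2$ and $0\le k\le\lambda_2$, solve
(\ref{ode}) for $z\ge0$, taking as initial data the value and first three
derivatives of $1-\delta e^{kz}$. The function $y=(\lambda-D)p$ satisfies
$(D+\nu_2)(D+\nu)y=f(q)$. At $z=0$ both $y$ and $(D+\nu)y$ are nonnegative and
$f(q)>0$. Hence for $z>0$ we have $0<y\le Y$ and $|y_z|\le Y$, with $Y$
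independent of $k$ and $\delta$. Since $p_z=\lambda p-y$, we have
$p\to-\infty$ if $p$ is ever negative, and $p\to\infty$ if $p$ ever exceeds
$Y/\lambda$. These two events define disjoint open sets of values of $k$.

The first set contains $k=0$. For $k=\lambda_2$, note that
$\Pi(D)(1-q)=L(1-q)-f(q)\ge0$ as long as $q\le1$. The function
$(D-\lambda_2)(1-q)$ vanishes at $z=0$ together with two derivatives.
Integrating the other three factors of $\Pi(D)$ forward shows that it stays
nonnegative. Thus $1-q\ge\delta e^{\lambda_2z}$ and $p\ge\lambda_2(1-q)$ for
all $z\ge0$, and $\lambda_2$ lies in the second set.

By connectedness, some $k$ gives $0\le p\le Y/\lambda$ for all $z\ge0$. Then
$p_z$ and $p_{zz}$ are also bounded, uniformly in $\delta$. This solution
reaches $q=1/2$ at some point $z_\delta$, since a finite limit must be a zero
of $f$. As $\delta\to0$ the initial data tend to the equilibrium $q=1$, so
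$z_\delta\to\infty$. A subsequence of the translates $q(z+z_\delta)$ converges
to a nonincreasing solution on the line with $q\le1$, $q(0)=1/2$ and $p$
bounded. Necessarily $q(-\infty)=1$. If $q\ge0$ everywhere, then $q(\infty)=0$.
Otherwise $f(q)=0$ for large $z$, so $p=O(e^{-\nu z})$ by (\ref{factor}), and
$q$ has a finite negative limit. In both cases $p>0$ by the previous section.

If $\theta=0$ we have a front of speed $c$. Suppose that $\theta>0$. Then
$q_0=(q+\theta)/(1+\theta)$ is a front of speed $c$ for the reaction term
$$
f_\theta(u)=\frac{f((1+\theta)u-\theta)}{1+\theta},
$$
which is nonnegative and has Lipschitz constant at most $L$. Its slope $p_0$
therefore belongs to ${\cal P}$ and satisfies (\ref{cone}). The primitive of
$f_\theta$ is $F_\theta(u)=F((1+\theta)u-\theta)/(1+\theta)^2$, which is smaller
than $F(u)$ on $(0,1]$. By (\ref{energy}), for every $g\in{\cal G}$,
\begin{equation}
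\Phi_c(g,p_0)=\int hF_\theta<\int hF=\int fg .
\label{strict}
\end{equation}

We now choose $g$ so that $E=0$. Regard $g$ as a function of $z$ along $q_0$.
Then $hp_0=g_z$, and (\ref{beta}) becomes
\begin{equation}
\beta g_z=g_{zzz}+2sg_{zz}+(4\kappa-2s^2)g_z .
\label{betaz}
\end{equation}
With $g_z=\sigma g$, the equation $E=0$ reads
\begin{equation}
\sigma_{zz}+(3\sigma+2s)\sigma_z=\sigma(1-T)-c,\qquad
T=\sigma^2+2s\sigma+4\kappa-2s^2 .
\label{riccati}
\end{equation}
At $\sigma=c/2$ we have $T\ge-1$, since $|s|\le0.21$ and $\kappa\ge-1/45$, so
the right side is nonpositive. At $\sigma=8c/7$, Eqs.~(\ref{mn}) and
(\ref{cone}) give
$$
T\le\sigma^2+4n+\frac12(2m-\sigma)^2\le0.0523+0.0428+0.0216<\frac18,
$$
so the right side is nonnegative. These two constants are thus ordered lower
and upper solutions of (\ref{riccati}).

For a second order equation with continuous right side growing at most linearly
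in $\sigma_z$, the Dirichlet problem with data between such a pair has a
solution between them \cite{DH}. We apply this on intervals which exhaust the
line. The mean value theorem and Gronwall's inequality on unit intervals bound
$\sigma_z$ uniformly. In the limit we obtain a solution on the line with
$c/2\le\sigma\le8c/7$ and $\sigma_z$ bounded.

Let $g=\exp\int_0^z\sigma$. This function vanishes as $z\to-\infty$, and
$h=\sigma g/p_0$ is positive and $C^2$. The integral
$\int q^2h\,dq=\int_{-\infty}^\infty q_0^2\sigma g\,dz$ converges, because
$q_0=O(e^{-\nu z})$ as $z\to\infty$ and $8c/7<2\nu$. Hence $g\in{\cal G}$.
Moreover $\beta=1-c/\sigma$ lies in $[-1,1/8]$, and
$|h'|p_0/h=|\sigma_z/\sigma+\sigma-s|$ is bounded. The pair $(g,p_0)$ is
therefore admissible, with $E=0$. By (\ref{key}), (\ref{strict}), (\ref{rel})
and (\ref{size}), $\inf_pR(g,p)>c$. We have shown that \emph{for each
$0<c\le1/5$, either there is a front of speed $c$, or $c<J$.}

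It remains to check that the first alternative occurs. Let
$a=\sup f(u)/u\le L$ and $c=c_L(a)\le2\sqrt a\le1/5$, and let $\mu$ be the
minimizer in (\ref{cL}). Since $\mu-\mu^3<c=\nu-\nu^3$ and $\mu<1/\sqrt3$, we
have $\mu<\nu$. If $\theta>0$, multiplying (\ref{ode}) by $e^{\mu z}$ and
integrating gives
$$
(\mu^3-\mu+c)\int_{-\infty}^\infty e^{\mu z}p\,dz
\le a\int_{q>0}e^{\mu z}q\,dz=\frac a\mu\int_{q>0}e^{\mu z}p\,dz
<\frac a\mu\int_{-\infty}^\infty e^{\mu z}p\,dz .
$$
This contradicts $c=\mu-\mu^3+a/\mu$. So there is a front of speed $c_L(a)$,
and $J\le c_L(a)$ by (\ref{lower}). No front is slower than $J$, and there is
one for each $c\in[J,1/5]$. Restoring $\gamma$, we arrive at the principle.

\medskip\noindent{\bf Theorem.}
\emph{Let $f(0)=f(1)=0$, $f>0$ in $(0,1)$, and assume (\ref{hyp}). The minimal
speed of monotonic fronts is}
\begin{equation}
c^*=\sup_{g\in{\cal G}}\ \inf_{p\in{\cal P}}R(g,p)
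=\min_{p\in{\cal P}}\ \sup_{g\in{\cal G}}R(g,p).
\label{main}
\end{equation}
\emph{It satisfies $0<c^*\le c_L(\sup f(u)/u)$, and there is a monotonic front
for every $c\in[c^*,1/(5\sqrt\gamma)]$. For $c>0$, one has $c^*>c$ if and only
if some admissible pair satisfies}
\begin{equation}
\int fg\,dq>\Phi_c(g,p_0)+5\int\frac{[cg-(1-\beta)hp_0]^2}{h}\,dq .
\label{test}
\end{equation}

\medskip
The second equality in (\ref{main}) holds because $\sup_gR\ge J$ for every $p$,
with equality for the front of speed $J$. Inequality (\ref{test}) implies $J>c$
by (\ref{key}), (\ref{rel}) and (\ref{size}). Conversely, if $c<c^*$ then
$\theta>0$, and the pair constructed above satisfies (\ref{test}).

Condition (\ref{test}) contains no minimization and no differential equation.
It is a quadratic inequality in $c$ whose coefficients are integrals of the
trial functions, and the lower bounds it produces come arbitrarily close to
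$c^*$. At $\gamma=0$ the constraint (\ref{class}) is void, and minimizing
(\ref{R}) over $p$ returns the second formula in (\ref{BD}).

\section{Validity of linear marginal stability}

We continue to assume (\ref{hyp}). If $f'(0)$ exists and is positive, then
$c^*\ge c_L(f'(0))$. To see this, take $\gamma=1$ and the minimal front. By
(\ref{cone}), $p\le\nu q$, and the higher derivatives of $q$ are $O(q)$. Along
some sequence $z_j\to\infty$, the functions $q(z+z_j)/q(z_j)$ therefore converge
to a positive solution $Q$ of the linearized equation with
$-\nu Q\le Q_z\le0$. The characteristic polynomial has at most one complex
pair of roots, and a combination of those two modes alone changes sign. Hence
$Q$ contains a mode $e^{-\mu z}$ with $0<\mu\le\nu$, and
$c^*=\mu-\mu^3+f'(0)/\mu\ge c_L(f'(0))$.

It follows that \emph{linear marginal stability holds if and only if no
admissible pair satisfies (\ref{test}) at $c=c_L(f'(0))$.} The theorem shows
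that this is the case when $f(u)\le f'(0)u$. Furthermore, $f$ enters
(\ref{test}) only through $\int fg$. So $c^*$ is nondecreasing in $f$, and the
reaction terms with a given $f'(0)$ for which the linear speed is correct form
a convex set.

Our estimates also improve (\ref{old}) in its own form. For the minimal front,
$c^{*2}\le4L$ and (\ref{cone}) give $w''\le6L$. Equation (\ref{ode}) can be
written as $c^*=\xi'+f/p$, where $\xi=p(1-\gamma w'')\ge(1-6\gamma L)p$. Multiply
by any positive, decreasing, integrable $g\in C^1(0,1)$ and integrate by parts.
The surface terms vanish because $\xi=O(d)$, and we find
\begin{equation}
c^*\ge2\sqrt{1-6\gamma L}\;\frac{\int\sqrt{fgh}}{\int g}.
\label{simple}
\end{equation}
No condition on $g'''$ is needed. The constant is always larger than $1.93$,
while $4\sqrt2/3<1.89$, and it tends to the optimal value $2$ as $\gamma\to0$.

As an example of the use of (\ref{test}), let $f(u)=u+O(u^2)$ and $c=c_L(1)$,
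and let $\mu$ be the minimizer in (\ref{cL}). Then $\mu^2=1+3\gamma\mu^4$,
$c=2\mu-4\gamma\mu^3$ and $\gamma\mu^2<0.011$. Take the trial functions
familiar from the second order problem \cite{BDb,CFB},
$$
p_0=\mu q(1-q),\qquad g=\Big(\frac{1-q}q\Big)^j,\qquad 0<j<2 .
$$
With $X=1-2q$ we have $\sigma=j\mu$, $s=-\mu X$ and $w_0''=\mu^2(3X^2-1)/2$.
Equation (\ref{betaz}) gives $\beta=\gamma\mu^2(j^2-2jX+4X^2-2)$, so
$|\beta|\le0.11$ and the pair is admissible. Moreover,
\begin{gather*}
\int fg-\Phi_c=\int g\Big\{f-q(1-q)
-2qp_0\big[\mu-\gamma\mu^3(7-18q+12q^2)\big]\Big\}dq,\\
E/g=-16\gamma\mu^3qX+O(2-j),\qquad g^2/h=q^{1-j}(1-q)^{1+j}/j .
\end{gather*}
As $j\to2$, the first expression tends to $I-\mu^2/2+21\gamma\mu^4/10$, with
$I$ defined below, while $5\int E^2/h$ tends to $160\gamma^2\mu^6/21$. Hence
$c^*>c_L(1)$ whenever
\begin{equation}
I:=\int_0^1\big[f(u)-u(1-u)\big]\frac{(1-u)^2}{u^2}\,du
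>\frac12-\frac35\gamma\mu^4+\frac{160}{21}\gamma^2\mu^6 .
\label{pushed}
\end{equation}
At $\gamma=0$ this is the criterion of \cite{CFB} for constant diffusion. For
$f=u(1-u)(1+ku)$ we have $I=k/4$, and at $\gamma=0$ the linear speed is correct
exactly when $k\le2$ \cite{HR}. For $k=2$, where $L=3$, inequality
(\ref{pushed}) shows that the minimal speed exceeds the linear speed for every
$0<\gamma\le1/300$.

\section{Limits of the principle}

We first explain why the functional of \cite{BD05} has to be replaced. That
functional is
$$
S_g(p)=\int\Big(\frac{gf}p+hp\Big)+\gamma T_g(p),\qquad
T_g(p)=\int\Big(\frac13g'''p^3+hpp'^2\Big).
$$
When the surface terms vanish, as is assumed there, $S_g(p)=\int gN$ with
$N=f/p+p'-\gamma(pw'')'$, and $N=c$ on a front. If $g'''\ge0$ then $T_g\ge0$,
which already gives (\ref{old}) with the constant $2$ for every $\gamma$. The
principle suggested in \cite{BD05} is $c^*=\sup_g\inf_pS_g(p)/\int g$.

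Let $f=u(1-u)$ and $\gamma\le6/49$, and let $g$ be any positive decreasing
function for which $\inf_pS_g$ is finite. Since $T_g$ is cubic in $p$, we must
have $T_g\ge0$. Then $S_g$ can only increase when $\gamma$ is raised to $6/49$.
For that value of $\gamma$ and $p=\sqrt{7/6}\,q(1-q)$,
$$
\int_0^qN=\sqrt{6/7}\;q\,\big[1+(1-q)(1+q-q^2)\big]\le2\sqrt{6/7}\;q .
$$
As $g$ is decreasing, $\inf_pS_g/\int g\le2\sqrt{6/7}<1.86$. However,
$c^*=c_L(1)>1.98$ for $\gamma\le1/100$. The suggested principle thus fails for
the Fisher nonlinearity, however small $\gamma>0$ is.

Next we show that a restriction like (\ref{hyp}) is necessary. Let
$$
\gamma_1<\gamma<\frac1{12},\qquad \gamma_1=\frac{2\sqrt3-3}{12}\approx0.0387 .
$$
Evaluating (\ref{cL}) shows that this is the range in which
$c_L(1)>2/\sqrt{27\gamma}$. We construct $f_1\le f_2$, with Lipschitz constants
arbitrarily close to $1$, such that $f_2$ has a monotonic front slower than
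$c_L(1)$ and $f_1$ has none. No formula which is nondecreasing in $f$ can then
give the minimal speed of both.

For $0<c<c_L(1)$ let $P(\mu)=\gamma\mu^4-\mu^2+c\mu$. The equation $P=1$ is
equivalent to $c=\mu-\gamma\mu^3+1/\mu$. It has a single positive root $\mu_s$,
which lies beyond the local maximum of the right side, so
$\gamma\mu_s^2>1/6$. It has a single negative root $-\ell$, and two complex
roots $\alpha\pm i\omega$. The coefficients of $P-1$ give
$$
\ell=\mu_s+2\alpha,\qquad
\alpha^2+\omega^2=4\alpha^2+\mu_s\ell-\frac1\gamma,\qquad
\mu_s\ell(\alpha^2+\omega^2)=\frac1\gamma .
$$
If $\alpha\ge\mu_s$, these relations imply
$\gamma\ge3\gamma\mu_s^2(7\gamma\mu_s^2-1)>1/12$. Hence $\alpha<\mu_s$.

Now fix $c$ between $2/\sqrt{27\gamma}$ and $c_L(1)$. For small $k>0$ we have
$\gamma\mu^3-\mu+c>0$ and $|P|\le1$ on $[-k,\mu_s]$. Let $M(x)$ be a smooth
function with values in this interval, equal to $-k$ for $x\le0$ and to $\mu_s$
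for $x\ge1$. Put
$$
p(z)=A\exp\Big(-\int_0^zM(\delta x)\,dx\Big),\qquad q(z)=\int_z^\infty p ,
$$
with $A$ chosen so that $q(-\infty)=1$, and define $f_2$ by (\ref{ode}). Then
$$
f_2(q)=p\,\big[\gamma M^3-M+c+O(\delta)\big],\qquad f_2'(q)=P(M)+O(\delta).
$$
For small $\delta$, $f_2$ is positive in $(0,1)$ and has Lipschitz constant
$1+O(\delta)$. It equals $u$ near $0$ and is a positive multiple of $1-u$ near
$1$. By construction it has a monotonic front of speed $c<c_L(1)$.

Take $f_1=\min(u,\epsilon(1-u))$, with $\epsilon\le1$ so small that
$f_1\le f_2$. Suppose that $f_1$ has a monotonic front of any speed
$c\in(0,c_L(1))$, which crosses the corner of $f_1$ at $z=0$. Since
$\alpha<\mu_s$, positivity and decay force $q$ to be a multiple of
$e^{-\mu_sz}$ for $z\ge0$. For $z\le0$ the characteristic polynomial is
$\gamma X^4-X^2-cX+\epsilon$. It has no imaginary roots for any $c$, so, as for
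$c=0$, exactly two of its roots $\Lambda_1,\Lambda_2$ have positive real part.
Hence $(D-\Lambda_1)(D-\Lambda_2)p=0$ for $z\le0$. Since $p$ is $C^3$, this gives
$(\mu_s+\Lambda_1)(\mu_s+\Lambda_2)=0$ at $z=0$, which is impossible.

The same example shows that (\ref{old}) cannot be extended to all decreasing
$g$ when $1/24<\gamma<1/12$. In that range the front of $f_2$ can be chosen with
$c<4\sqrt2/3$, whereas for $g=q^{-j}$ the right side of (\ref{old}) tends to
$4\sqrt2/3$ as $j\to1$.

\section{Conclusion}

For $\gamma L\le1/100$, the minimal speed of monotonic fronts of the EFK
equation is given exactly by an integral variational principle. It provides
sharp upper and lower bounds for a general positive reaction term, and it
decides whether the linear speed is the minimal one. The constant $1/100$ has
not been optimized. It cannot be raised above $(2\sqrt3-3)/12$, and the
interval between these two values remains open. We have not studied the
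convergence of solutions of the time dependent problem to the minimal front.

\begin{thebibliography}{99}

\bibitem{CER} P. Coullet, C. Elphick, and D. Repaux, Phys. Rev. Lett. {\bf 58},
431 (1987).

\bibitem{DvS} G. T. Dee and W. van Saarloos, Phys. Rev. Lett. {\bf 60}, 2641
(1988).

\bibitem{RD} V. Rottsch\"afer and A. Doelman, Physica D {\bf 118}, 261 (1998).

\bibitem{PT} L. A. Peletier and W. C. Troy, {\it Spatial Patterns: Higher Order
Models in Physics and Mechanics} (Birkh\"auser, Boston, 2001).

\bibitem{vS03} W. van Saarloos, Phys. Rep. {\bf 386}, 29 (2003).

\bibitem{vS89} W. van Saarloos, Phys. Rev. A {\bf 39}, 6367 (1989).

\bibitem{HR} K. P. Hadeler and F. Rothe, J. Math. Biol. {\bf 2}, 251 (1975).

\bibitem{BDa} R. D. Benguria and M. C. Depassier, Commun. Math. Phys.
{\bf 175}, 221 (1996).

\bibitem{BDb} R. D. Benguria and M. C. Depassier, Phys. Rev. Lett. {\bf 77},
1171 (1996).

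\bibitem{BG} J. J. Bramburger and D. Goluskin, arXiv:2006.05457.

\bibitem{CFB} R. M. Crossley, C. Falc\'o, and R. E. Baker, arXiv:2603.17601.

\bibitem{BHV} J. B. van den Berg, J. Hulshof, and R. C. Vandervorst, SIAM J.
Math. Anal. {\bf 32}, 1342 (2001).

\bibitem{RW} V. Rottsch\"afer and C. E. Wayne, J. Differential Equations
{\bf 176}, 532 (2001).

\bibitem{AG} M. Avery and L. Gar\'enaux, arXiv:2009.01506.

\bibitem{AS} M. Avery and A. Scheel, Commun. Amer. Math. Soc. {\bf 2}, 172
(2022).

\bibitem{ESS} U. Ebert, W. Spruijt, and W. van Saarloos, Physica D {\bf 199},
13 (2004).

\bibitem{AHS} M. Avery, M. Holzer, and A. Scheel, arXiv:2206.09989.

\bibitem{BD05} R. D. Benguria and M. C. Depassier, arXiv:nlin/0503025.

\bibitem{DH} C. De Coster and P. Habets, {\it Two-Point Boundary Value
Problems: Lower and Upper Solutions} (Elsevier, Amsterdam, 2006).

\end{thebibliography}

\end{document}
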